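\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mf}{\mathcal{MF}(S)}
\newcommand{\pmf}{\mathcal{PMF}(S)}
\newcommand{\pmfmin}{\mathcal{PMF}_{min}(S)}
\newcommand{\fmin}{\mathcal{F}_{min}(S)}
\newcommand{\ts}{\mathcal{T}(S)}
\newcommand{\tel}{\mathcal{T}_{el}(S)}
\newcommand{\cs}{\mathcal{C}(S)}
\newcommand{\bd}{\partial_{\infty}}
\newcommand{\gp}[2]{\langle #1 \,|\, #2 \rangle}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:}\ }{\hfill$\Box$\par\vspace{2mm}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\Large The Boundary at Infinity of the Curve Complex\\ via the Pigeonhole Principle}

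\vspace{2mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Klarreich's theorem that the curve complex and the
relative Teichm\"{u}ller space of a surface have the space of minimal
topological foliations as their Gromov boundary. A pigeonhole argument shows
that a geodesic from $\alpha$ to $\beta$ in the curve complex is, up to bounded
error, the set of curves $\gamma$ with
$i(\alpha,\gamma)\,i(\gamma,\beta)\le 48^2\, i(\alpha,\beta)$. The theorem
follows by taking limits in this inequality. Closed and punctured surfaces are
treated together, and hyperbolicity of the curve complex is proved along the
way.
\end{abstract}

\section{Introduction}

The Teichm\"{u}ller space $\ts$ of a surface $S$ of finite type behaves like a
negatively curved space, except in the regions $Thin_{\alpha}$ where some simple
closed curve $\alpha$ is short. Masur and Minsky (\cite{mm}) made this precise:
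coning off these regions gives a Gromov hyperbolic space, the {\it relative} or
{\it electric Teichm\"{u}ller space} $\tel$. Klarreich (\cite{kl}) determined its
boundary at infinity, which consists of the objects known in the theory of
hyperbolic 3-manifolds as ending laminations. Our purpose is to give a simpler
proof of her results. The main one is the following:

\begin{thm}
\label{main}
The boundary $\bd\tel$ is homeomorphic to the space $\fmin$ of minimal
foliations of $S$, taken up to topological equivalence.
\end{thm}

The homeomorphism is compatible with Teichm\"{u}ller's compactification of $\ts$
by the space $\pmf$ of projective measured foliations. Write $\pmfmin$ for the
set of minimal foliations in $\pmf$.

\begin{thm}
\label{extension}
There is a surjection $\pi:\pmfmin\to\bd\tel$, whose fibers are the topological
equivalence classes, that extends the inclusion $\ts\to\tel$ continuously. If a
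sequence in $\ts$ tends to a non-minimal point of $\pmf$, then none of its
subsequences tends to a point of $\bd\tel$.
\end{thm}

The curve complex $\cs$ is a combinatorial model for $\tel$, and we will do
nearly all of our work there. The corresponding statements are:

\begin{thm}
\label{curves}
The boundary $\bd\cs$ is homeomorphic to $\fmin$.
\end{thm}

\begin{thm}
\label{natural}
Under this homeomorphism, a sequence of curves converges to the boundary point
given by a minimal foliation $\F$ if and only if all of its accumulation points
in $\pmf$ are topologically equivalent to $\F$.
\end{thm}

We know of three earlier proofs. Klarreich studies limits of Teichm\"{u}ller
geodesics, and relies on the theorem of Masur and Minsky that these are
quasigeodesics in $\tel$. Hamenst\"{a}dt (\cite{ham}) uses splitting sequences
of train tracks, which she controls by means of Bowditch's description
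(\cite{bow1}) of quasigeodesics in $\cs$. The most elementary proof is that of
Pho-On (\cite{pho}). He extends the unicorn paths of Hensel, Przytycki and Webb
(\cite{hpw}) to infinite paths, and analyzes their Hausdorff limits using the
structure theory of geodesic laminations. Unicorn paths require a puncture, so
closed surfaces need a further argument.

The proof given here uses no Teichm\"{u}ller geodesics between curves, no train
tracks, no infinite paths and no Hausdorff limits. It is based on the sets
\begin{equation}
\label{line}
\Lambda(\alpha,\beta)=\{\gamma :\ i(\alpha,\gamma)\,i(\gamma,\beta)\le
R^2\, i(\alpha,\beta)\},\qquad R=48,
\end{equation}
where $\alpha,\beta,\gamma$ are curves and $i$ is the intersection number. One
counting argument (Proposition \ref{pigeon}) shows that $\Lambda(\alpha,\beta)$
is uniformly close to a geodesic from $\alpha$ to $\beta$. The inequality in
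(\ref{line}) is unchanged when $\alpha$ and $\beta$ are rescaled, so it passes to
limits in $\pmf$, and each property of the boundary then takes a few lines. We
assume only classical facts about surfaces and Gromov boundaries. In particular
we assume neither that $\cs$ is hyperbolic nor that any family of paths in it is
quasigeodesic.

Several of the ideas are borrowed. Describing geodesics through intersection
numbers with a weighted pair of curves, and deducing that triangles are slim, is
Bowditch's method (\cite{bow1}). Hamenst\"{a}dt's proof is the closest to ours:
she uses his sets, in the product form (\ref{line}), together with continuity of
the intersection number. Proposition \ref{pigeon} is a weak form of
\cite[Lemma 4.1]{bow1}, which is proved by finding a wide annulus in a singular
flat metric (compare \cite[Lemma 5.1]{mm}). We prove the weak form by cutting two
curves into short arcs. This is a familiar way to bound intersection numbers by
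lengths and a systole; see Massart and Muetzel
(\cite[Proposition 3.4]{mamu}) and, for geodesic currents, Sapir
(\cite[Lemma 3.3]{sapir}). The curves it produces are relatives of the bicorns of
Przytycki and Sisto (\cite{ps}). The division into cases in Section 6 and the
extremal length estimate in Section 7 follow Klarreich. Our contribution is to
observe that the weak form suffices, and that the boundary can then be read off
from (\ref{line}) directly.

\vspace{2mm}

Sections 2, 3 and 4 recall the background on foliations, hyperbolic spaces and
the curve complex. Section 5 contains the counting argument and the description
of geodesics. In Section 6 we take limits, and in Section 7 we deduce the four
theorems. The appendix gives the proof of a standard criterion for hyperbolicity.

\section{Measured Foliations and the Teichm\"{u}ller Compactification}

Let $S$ be a connected oriented surface of finite type. A sphere with at most
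three punctures has no essential curves, and we exclude it. The closed torus has
the same curves, foliations and Teichm\"{u}ller space as the once-punctured
torus, so we replace it by the latter. We may then fix a complete hyperbolic
metric of finite area on $S$.

A simple closed curve is {\it essential} if it does not bound a disk with at most
one puncture. A {\it curve} is an isotopy class of essential simple closed
curves, and a {\it weighted curve} is a positive real multiple of a curve. Only
finitely many curves have hyperbolic length $\ell$ below any given bound. In
particular, the lengths of curves are bounded away from zero.

\head{Intersection number.} We use the following parts of Thurston's theory (see
\cite{flp,ph}, and \cite{lev} for the dictionary between foliations and
laminations). Weighted curves are dense in the space $\mf$ of nonzero measured
foliations. The functions $i$ and $\ell$ extend continuously and homogeneously to
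$\mf$, and $\ell$ is positive. The projectivization $\pmf$ is compact and
metrizable. We identify it with the set $\{\ell=1\}$, and write
$\hat\alpha=\alpha/\ell(\alpha)$ for the point given by a curve $\alpha$. If two
curves fill $S$, then every $\F\in\mf$ has positive intersection number with at
least one of them.

A foliation $\F$ is {\it minimal} if $i(\F,\gamma)>0$ for every curve $\gamma$.
This is the condition that $\F$ have no closed trajectories, where singular ones
and those joining punctures are counted; equivalently, the associated geodesic
lamination is minimal and filling. Two measured foliations are {\it topologically
equivalent} if they agree up to isotopy and Whitehead moves once the measures are
forgotten. The space $\fmin$ is the quotient of $\pmfmin$ by this relation, with
the quotient topology. The relation is detected by intersection number (see Rees
\cite{rees}):

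\begin{prop}
\label{zero}
Let $\F$ be minimal and let $\G\in\mf$. Then $i(\F,\G)=0$ exactly when $\G$ is
topologically equivalent to $\F$, and in that case $\G$ is minimal too.
\end{prop}

\head{Extremal length and the compactification.} For $x\in\ts$, the extremal
length $ext_x(\alpha)$ is the supremum, over conformal metrics of area 1 on $x$,
of the squared length of the class $\alpha$. Fix a basepoint $\sigma\in\ts$. A
quadratic differential $q$ of area 1 on $\sigma$ has a vertical foliation
$\V_q\in\mf$ that depends continuously on $q$, and passing to projective classes
identifies the sphere of such differentials with $\pmf$ (\cite{hm}). Let $x(q,t)$
be the point at distance $t$ from $\sigma$ on the Teichm\"{u}ller ray of $q$. In
the {\it Teichm\"{u}ller compactification}, a closed ball, the points
$x(q_n,t_n)$ converge to the class of $\V_q$ exactly when $q_n\to q$ and
$t_n\to\infty$. The surface $x(q,t)$ carries a singular flat metric of area 1
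with vertical foliation $e^t\V_q$. Length in this metric is at least transverse
measure, so
\begin{equation}
\label{ext}
e^{2t}\, i(\alpha,\V_q)^2\le ext_{x(q,t)}(\alpha).
\end{equation}

\section{Gromov-hyperbolic spaces}

A reference for this material that does not assume local compactness is
\cite{vai}. Let $\Delta$ be a length space with basepoint $o$, and put
$\gp{x}{y}=\frac12(d(o,x)+d(o,y)-d(x,y))$. The space is {\it hyperbolic} if there
is a $\delta$ such that, for all $x,y,z$,
\begin{equation}
\label{delta}
\gp{x}{z}\ge\min\{\gp{x}{y},\gp{y}{z}\}-\delta .
\end{equation}
A geodesic space is hyperbolic exactly when its triangles are uniformly slim, and
then $\gp{x}{y}$ is within a constant of the distance from $o$ to any geodesic
$[x,y]$.

\head{The boundary at infinity.} A sequence $\{x_n\}$ {\it converges at infinity}
if $\gp{x_n}{x_m}\to\infty$ as $n,m\to\infty$. Two such sequences define the same
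point of $\bd\Delta$ if $\gp{x_n}{y_n}\to\infty$. The product extends to
$\Delta\cup\bd\Delta$, where (\ref{delta}) holds with a larger $\delta$, and a
sequence $\{x_n\}$ in this union converges to $\xi\in\bd\Delta$ exactly when
$\gp{x_n}{\xi}\to\infty$. The boundary is metrizable. A quasi-isometry between
length spaces (always assumed to have coarsely dense image) preserves
hyperbolicity and induces a homeomorphism of boundaries. A sequence converges to
a boundary point if and only if its image converges to the corresponding point.

\head{Recognizing geodesics.} The next criterion is due to Masur and Schleimer
(\cite{ms}) and Bowditch (\cite[Proposition 3.1]{bow2}). Since our wording
differs slightly from theirs, the proof is included in the appendix.

\begin{prop}
\label{guess}
Let $\Gamma$ be a connected graph and let $h\ge1$. Suppose that sets of vertices
$\Lambda(a,b)=\Lambda(b,a)$ are given such that, for all vertices $a,b,e$:

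(i) $\Lambda(a,b)$ contains a finite sequence from $a$ to $b$ with steps of
length at most $h$;

(ii) if $d(a,b)\le1$, then $\Lambda(a,b)$ lies in the $h$-neighborhood of
$\{a,b\}$;

(iii) $\Lambda(a,b)$ lies in the $h$-neighborhood of
$\Lambda(a,e)\cup\Lambda(e,b)$.

\noindent Then $\Gamma$ is hyperbolic, and the Hausdorff distance from
$\Lambda(a,b)$ to any geodesic $[a,b]$ is bounded in terms of $h$.
\end{prop}

\section{The Curve Complex and the Relative Teichm\"{u}ller Space}

\head{The curve complex.} The curve complex is quasi-isometric to its
1-skeleton, so from now on $\cs$ denotes this graph, with path metric $d$. Its
vertices are the curves, and edges join disjoint curves. On the once-punctured
torus and the four-punctured sphere, edges instead join curves that meet once and
twice respectively, and $\cs$ is the Farey graph. In every case adjacent curves
meet at most twice, and
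\begin{equation}
\label{dist}
d(\alpha,\beta)\le 2\,i(\alpha,\beta)+1 .
\end{equation}
This is an elementary surgery argument (\cite[Lemma 2.1]{mm}), or the Euclidean
algorithm in the Farey graph. Two curves at distance at least 3 fill $S$. We fix
a curve $o$ as the basepoint of $\cs$.

\head{The relative Teichm\"{u}ller space.} Fix a small $\epsilon>0$ and let
$Thin_\alpha$ be the set of $x\in\ts$ with $ext_x(\alpha)\le\epsilon$. The length
space $\tel$ is obtained from $\ts$ by joining every point of $Thin_\alpha$ to a
new point $P_\alpha$ by an interval of length $\frac12$, for each curve $\alpha$.
We recall an observation of Masur and Minsky (\cite[Section 7]{mm}), which does
not depend on hyperbolicity.

\begin{prop}
\label{qi}
There is a quasi-isometry $\Phi:\tel\to\cs$, taking values in the vertices, such
that $ext_x(\Phi(x))$ is uniformly bounded for $x\in\ts$.
\end{prop}

\begin{pf}
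By Mumford's compactness theorem, each $x\in\ts$ is within a uniform
Teichm\"{u}ller distance of some $Thin_\alpha$; set $\Phi(x)=\alpha$. Send
$P_\alpha$ and the open intervals attached to it to $\alpha$. Extremal lengths
change by a factor of at most $e^{2t}$ over Teichm\"{u}ller distance $t$, which
bounds $ext_x(\Phi(x))$. These facts, the inequality
$i(\alpha,\beta)^2\le ext_x(\alpha)\,ext_x(\beta)$ and (\ref{dist}) show that
$\Phi$ is coarsely Lipschitz. The map $\alpha\mapsto P_\alpha$ is a coarse
inverse of $\Phi$. It is Lipschitz because it is equivariant and the mapping
class group has finitely many orbits of edges in $\cs$.
\end{pf}

\section{Intersection numbers and geodesics}

All the curves that we need will come from the following lemma.

\begin{lemma}
\label{three}
Let $\alpha$ and $\beta$ be distinct simple closed geodesics, and let
$I\subset\alpha$ and $J\subset\beta$ be compact arcs that meet in exactly three
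points, all interior to both. Let $N$ be a regular neighborhood of $I\cup J$.
Then some embedded circle in $I\cup J$, or some component of $\partial N$, is
essential.
\end{lemma}

\begin{pf}
We first check that $I\cup J$ does not lie in a disk with at most one puncture.
An unpunctured disk lifts to ${\bf H}^2$, where two geodesics meet at most once.
A once-punctured disk lifts to the cover ${\bf H}^2/\langle z\mapsto z+1\rangle$
belonging to its cusp. There the lifts of $I$ and $J$ lie on the images of lifts
$\tilde\alpha$ and $\tilde\beta$ of $\alpha$ and $\beta$ to the upper half-plane.
These are semicircles, since closed geodesics do not run out a cusp. The
translates $\tilde\beta+k$ are disjoint, because $\beta$ is simple, and have
equal radii, so they span disjoint open intervals of the real line. To cross one
of them, $\tilde\alpha$ must have an endpoint in its interval. So $\tilde\alpha$
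crosses at most two translates, once each, and $I$ could meet $J$ at most twice.

Since $\chi(N)=1+1-3=-1$, the surface $N$ is a one-holed torus or a pair of
pants. In the first case, an embedded circle in $I\cup J$ is nonzero in $H_1(N)$.
It therefore separates neither $N$ nor $S$, and is essential. In the second case,
suppose that each component of $\partial N$ bounds a disk with at most one
puncture. None of these disks contains $N$, so they cap off $N$, and $S$ is a
sphere with at most three punctures. This was excluded.
\end{pf}

A {\it unit pair} is a pair of weighted curves $A,B$ with $i(A,B)=1$. For a
weighted curve $X$ we write
\[ |X|_{A,B}=\max\{i(X,A),\,i(X,B)\}. \]
Note that $|A|_{A,B}=|B|_{A,B}=1$. Recall that $R=48$.

\begin{prop}
\label{pigeon}
Let $A,B$ be a unit pair, and let $X_1,X_2,X_3$ be weighted curves with
$|X_j|_{A,B}\le1$. Then there is a curve $\gamma$ with $i(\gamma,X_j)\le R$ for
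$j=1,2,3$.
\end{prop}

\begin{pf}
Write $A=s\alpha$ and $B=t\beta$, so that $i(\alpha,\beta)=1/(st)$. If
$s>\frac12$ we can take $\gamma=\alpha$, and if $t>\frac12$ we can take
$\gamma=\beta$. Otherwise the positive integers $p=\lfloor 1/(2s)\rfloor$ and
$q=\lfloor 1/(2t)\rfloor$ satisfy
\[ 1/s\le 4p,\qquad 1/t\le 4q,\qquad 4pq\le i(\alpha,\beta). \]
Realize $\alpha$ and $\beta$ as geodesics. Realize each $X_j$ by pushing its
geodesic slightly to one side, so that it meets $\alpha$ and $\beta$ transversely
and minimally and avoids $\alpha\cap\beta$. At each crossing of $X_j$ with
$\alpha\cup\beta$, place a mass equal to the weight of $X_j$. The total mass on
$\alpha$ is at most $3/s\le12p$, and the total on $\beta$ is at most $12q$.

Delete a point of $\alpha\setminus\beta$. Travel once around $\alpha$ from there,
and delete each point at which the mass met since the previous deletion first
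exceeds 12. This happens fewer than $p$ times, and never at a point of $\beta$.
We are left with at most $p$ open arcs, each of mass at most 12. In the same way,
cut $\beta$ into at most $q$ open arcs of mass at most 12.

There are at least $4pq$ points of $\alpha\cap\beta$ and at most $pq$ pairs of
arcs, so some arc of $\alpha$ meets some arc of $\beta$ at least four times.
Choose compact subarcs $I$ and $J$ of these two arcs that meet in exactly three
interior points and have their endpoints off the $X_j$. Let $\gamma$ be the curve
given by Lemma \ref{three}, with $N$ thin. It crosses $X_j$ at most twice for
each point of $X_j\cap(I\cup J)$. Hence $i(\gamma,X_j)\le2(12+12)=R$.
\end{pf}

Now consider the sets $\Lambda(\alpha,\beta)$ of (\ref{line}). Every curve
disjoint from $\alpha$ or from $\beta$ belongs to $\Lambda(\alpha,\beta)$; this
includes $\alpha$ and $\beta$. If $A,B$ is a unit pair of multiples of
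$\alpha,\beta$, the defining inequality reads $i(A,\gamma)\,i(\gamma,B)\le R^2$,
so it holds whenever $|\gamma|_{A,B}\le R$. Applying Proposition \ref{pigeon} to
$A$, $B$ and $\gamma/r$ gives:

\begin{cor}
\label{shorten}
Let $A,B$ be a unit pair of multiples of $\alpha,\beta$, and let $\gamma$ be a
curve with $|\gamma|_{A,B}\le r$, where $r>0$. Then there is a curve
$\gamma'\in\Lambda(\alpha,\beta)$ with $|\gamma'|_{A,B}\le R$ and
$i(\gamma,\gamma')\le Rr$.
\end{cor}

\begin{prop}
\label{product}
The graph $\cs$ is hyperbolic, and there is a constant $C$ such that for all
curves $\alpha$ and $\beta$,
\[ \bigl|\,\gp{\alpha}{\beta}-d(o,\Lambda(\alpha,\beta))\,\bigr|\le C . \]
\end{prop}

\begin{pf}
It suffices to verify the hypotheses of Proposition \ref{guess}. Take $h=4R^2+1$.
By (\ref{dist}), curves that meet at most $2R^2$ times are within distance $h$.

(i) We may assume that $i(\alpha,\beta)>0$. Consider the unit pairs
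$A_k=2^k\alpha/i(\alpha,\beta)$, $B_k=2^{-k}\beta$. The curve $\gamma_0=\beta$
has $|\gamma_0|_{A_0,B_0}=1$. If $|\gamma_k|_{A_k,B_k}\le R$, then
$|\gamma_k|_{A_{k+1},B_{k+1}}\le 2R$, so Corollary \ref{shorten} gives
$\gamma_{k+1}\in\Lambda(\alpha,\beta)$ with
$|\gamma_{k+1}|_{A_{k+1},B_{k+1}}\le R$ and
$i(\gamma_k,\gamma_{k+1})\le2R^2$. Once the weight of $A_k$ exceeds $R$, the
curve $\gamma_k$ is disjoint from $\alpha$, and we end the sequence with
$\alpha$.

(ii) Here $i(\alpha,\beta)\le2$, so each curve of $\Lambda(\alpha,\beta)$ meets
one of $\alpha,\beta$ at most $2R$ times.

(iii) Let $\gamma\in\Lambda(\alpha,\beta)$ and let $\eta$ be any curve. We may
assume that $\gamma$ meets both $\alpha$ and $\beta$, since otherwise it is
within distance 1 of one of them. Then $i(\alpha,\beta)>0$. Weight $\alpha,\beta$
to form a unit pair $A,B$ with $i(A,\gamma)=R$. By (\ref{line}),
$|\gamma|_{A,B}\le R$.

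If $\eta$ meets $\alpha$ or $\beta$, let $E$ be the multiple of $\eta$ with
$|E|_{A,B}=1$; by symmetry, say $i(A,E)=1$. If $\eta$ meets neither, let
$E=2R\eta$. In both cases Proposition \ref{pigeon} applies to $A$, $E$ and
$\gamma/R$, and gives a curve $\gamma'$ with
\[ i(\gamma',A)\le R,\qquad i(\gamma',E)\le R,\qquad i(\gamma',\gamma)\le R^2 .\]
In the first case $A,E$ is a unit pair, and in the second $\gamma'$ is disjoint
from $\eta$. Either way $\gamma'\in\Lambda(\alpha,\eta)$, and
$d(\gamma,\gamma')\le h$.
\end{pf}

\section{Convergence of sequences of curves}

We now compare convergence in $\pmf$ with convergence at infinity in $\cs$. The
first step is an argument of Kobayashi (\cite{kob}) and Luo (see \cite{mm}).

\begin{lemma}
\label{far}
If $\hat\alpha_n\to\F$ and $\F$ is minimal, then $d(o,\alpha_n)\to\infty$.
\end{lemma}

\begin{pf}
If the lemma fails, there is a least integer $r$ such that the ball of radius $r$
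about $o$ contains curves $\alpha_n$ with $\hat\alpha_n$ converging to some
minimal foliation $\F$. A curve is not a minimal foliation, so $r\ge1$ and
$\ell(\alpha_n)\to\infty$. Choose $\beta_n$ in the ball of radius $r-1$ with
$d(\alpha_n,\beta_n)\le1$, and pass to a subsequence with $\hat\beta_n\to\G$.
Then
\[ i(\hat\alpha_n,\hat\beta_n)\le \frac{2}{\ell(\alpha_n)\,\ell(\beta_n)}\to0, \]
so $i(\F,\G)=0$. By Proposition \ref{zero}, $\G$ is minimal, contrary to the
choice of $r$.
\end{pf}

\begin{prop}
\label{pairs}
Suppose that $\hat\alpha_n\to\F$ and $\hat\beta_n\to\G$, where $\F$ is minimal.

(a) If $i(\F,\G)=0$, then $\gp{\alpha_n}{\beta_n}\to\infty$.

(b) If $i(\F,\G)>0$, then $\gp{\alpha_n}{\beta_n}$ is bounded.
\end{prop}

\begin{pf}
(a) Suppose not. By Proposition \ref{product}, along a subsequence there are
curves $\gamma_n\in\Lambda(\alpha_n,\beta_n)$ at bounded distance from $o$, and
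we may assume that $\hat\gamma_n\to\HH$. Rescaling (\ref{line}) gives
\[ i(\hat\alpha_n,\hat\gamma_n)\,i(\hat\gamma_n,\hat\beta_n)\le
\frac{R^2\,i(\hat\alpha_n,\hat\beta_n)}{\ell(\gamma_n)^2}\to0 . \]
Thus $i(\F,\HH)\,i(\HH,\G)=0$. Proposition \ref{zero} shows first that $\G$ is
minimal, and then that $\HH$ is. This contradicts Lemma \ref{far}.

(b) For large $n$ we have the unit pairs $A_n=\hat\alpha_n$,
$B_n=\hat\beta_n/i(\hat\alpha_n,\hat\beta_n)$. They converge in $\mf$, so
$|o|_{A_n,B_n}$ is bounded. By Corollary \ref{shorten} and (\ref{dist}), so is
$d(o,\Lambda(\alpha_n,\beta_n))$. Now apply Proposition \ref{product}.
\end{pf}

\begin{prop}
\label{nonminimal}
If $\hat\alpha_n\to\F$ and $\{\alpha_n\}$ converges at infinity, then $\F$ is
minimal.
\end{prop}

\begin{pf}
Suppose that $i(\gamma,\F)=0$ for some curve $\gamma$. For all large $n$ we have
$d(\gamma,\alpha_n)\ge3$, so $\gamma$ and $\alpha_n$ fill $S$ and
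$i(\alpha_n,\F)>0$. Fix such an $n$. As $m\to\infty$,
\[ i(\alpha_n,\gamma)\,i(\gamma,\hat\alpha_m)\to0
\qquad\mbox{and}\qquad i(\alpha_n,\hat\alpha_m)\to i(\alpha_n,\F)>0 . \]
Hence $\gamma\in\Lambda(\alpha_n,\alpha_m)$ for all large $m$, and Proposition
\ref{product} gives $\gp{\alpha_n}{\alpha_m}\le d(o,\gamma)+C$. This bound is
independent of $n$, so $\{\alpha_n\}$ does not converge at infinity.
\end{pf}

\section{The boundaries of the curve complex and the relative Teichm\"{u}ller
space}

Given $\F\in\pmfmin$, choose curves with $\hat\alpha_n\to\F$. Proposition
\ref{pairs}(a), applied to arbitrary pairs of subsequences, shows that
$\{\alpha_n\}$ converges at infinity. It also shows that the limit does not
depend on the choice of curves. We call the limit $\pi(\F)\in\bd\cs$. By
Propositions \ref{pairs} and \ref{zero}, $\pi(\F)=\pi(\G)$ if and only if $\F$
and $\G$ are topologically equivalent. Together with Proposition
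\ref{nonminimal}, the definition of $\pi$ gives the following: whenever
$\hat\alpha_n\to\F$ in $\pmf$ and $\xi\in\bd\cs$,
\begin{equation}
\label{limit}
\alpha_n\to\xi\quad\Longleftrightarrow\quad
\F\mbox{ is minimal and }\pi(\F)=\xi .
\end{equation}

\begin{prop}
\label{quotient}
The map $\pi:\pmfmin\to\bd\cs$ is surjective, continuous and closed.
\end{prop}

\begin{pf}
Every $\xi\in\bd\cs$ is the limit of a sequence of curves. A subsequence
converges in $\pmf$, so $\xi$ is in the image of $\pi$ by (\ref{limit}).

Both spaces are metrizable, so the other two properties can be checked with
sequences. Suppose that minimal foliations $\F_n$ converge to $\F\in\pmf$. By the
definition of $\pi(\F_n)$, there is a curve $\alpha_n$ such that $\hat\alpha_n$
is within $1/n$ of $\F_n$, in a fixed metric on $\pmf$, and
$\gp{\alpha_n}{\pi(\F_n)}\ge n$. Then $\hat\alpha_n\to\F$. By (\ref{delta}),
$\pi(\F_n)\to\xi$ if and only if $\alpha_n\to\xi$. So (\ref{limit}) gives
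\[ \pi(\F_n)\to\xi\quad\Longleftrightarrow\quad
\F\mbox{ is minimal and }\pi(\F)=\xi . \]
The implication from right to left is continuity. For closedness, let $Z$ be
closed in $\pmfmin$ and suppose that $\pi(\F_n)\to\xi$ with $\F_n\in Z$. Pass to
a subsequence with $\F_n\to\F$ in $\pmf$. By the implication from left to right,
$\F$ is minimal, hence lies in $Z$, and $\xi=\pi(\F)\in\pi(Z)$.
\end{pf}

\begin{pf}[Proof of Theorems \ref{main}, \ref{curves} and \ref{natural}]
A continuous closed surjection is a quotient map, and the fibers of $\pi$ are the
topological equivalence classes. So $\pi$ induces a homeomorphism
$\fmin\to\bd\cs$, which proves Theorem \ref{curves}. Theorem \ref{main} follows
by Proposition \ref{qi}. Since $\pmf$ is compact, Theorem \ref{natural} follows
by applying (\ref{limit}) to the subsequences that converge in $\pmf$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{extension}]
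Identify $\bd\tel$ with $\bd\cs$ by means of $\Phi$. We already know that $\pi$
is surjective and has the stated fibers. Let $x_n=x(q_n,t_n)$ converge to
$\F\in\pmf$, and put $\alpha_n=\Phi(x_n)$. The extremal lengths
$ext_{x_n}(\alpha_n)$ are bounded and $t_n\to\infty$, so (\ref{ext}) gives
$i(\alpha_n,\V_{q_n})\to0$. Since $\ell(\alpha_n)$ is bounded away from zero,
every accumulation point $\G$ of $\{\hat\alpha_n\}$ satisfies $i(\F,\G)=0$.

If $\F$ is not minimal, then by Proposition \ref{zero} no such $\G$ is minimal.
By (\ref{limit}), no subsequence of $\{\alpha_n\}$ converges to a boundary point,
so the same is true of $\{x_n\}$.

If $\F$ is minimal, then every such $\G$ is topologically equivalent to $\F$. By
Theorem \ref{natural}, $\alpha_n\to\pi(\F)$, and so $x_n\to\pi(\F)$. Moreover
$\pi$ is continuous on $\pmfmin$, and the inclusion $\ts\to\tel$ is 1-Lipschitz.
The extended map is therefore sequentially continuous on the metrizable space
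$\ts\cup\pmfmin$, and hence continuous.
\end{pf}

\section{Appendix}

For completeness we prove Proposition \ref{guess}, following Bowditch
(\cite{bow2}).

\vspace{2mm}

\begin{pf}
For $n\ge1$, let $f(n)$ be the supremum of $d(c,[a,b])$ over all geodesics
$[a,b]$ of length at most $n$ between vertices and all $c\in\Lambda(a,b)$. By
(ii), $f(1)\le h$. Bisecting a geodesic and using (iii) gives $f(2n)\le f(n)+h$.
Hence $f(n)\le h(2+\log_2n)$.

Suppose that $t=f(n)>2h$. The distances are integers, so some $[a,b]$ and $c$
attain the supremum. Let $z\in[a,b]$ be a vertex with $d(c,z)=t$, and let
$[a',b']$ be the part of $[a,b]$ within distance $3t$ of $z$. By (iii), $c$ is
within $2h$ of
\[ \Lambda(a,a')\cup\Lambda(a',b')\cup\Lambda(b',b), \]
where we omit the first set if $a'=a$ and the last if $b'=b$. If $a'\ne a$, then
$[a,a']$ is at distance at least $2t$ from $c$, so $\Lambda(a,a')$ is at distance
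at least $2t-f(n)=t>2h$ from $c$. The same holds at the other end. So $c$ is
within $2h$ of $\Lambda(a',b')$, and
\[ t\le 2h+f(6t)\le h\,(4+\log_2 (6t)). \]
It follows that $f$ is bounded by a constant $M$ that depends only on $h$.

Thus $\Lambda(a,b)$ lies within $M$ of any geodesic $[a,b]$. Conversely, project
the sequence in (i) to nearest points of $[a,b]$. The projections run from $a$ to
$b$ in steps of length at most $2M+h$, so $[a,b]$ lies within $3M+h$ of
$\Lambda(a,b)$. This bounds the Hausdorff distance, and (iii) then shows that
geodesic triangles are uniformly slim.
\end{pf}

\end{document}
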